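\documentclass[11pt]{amsart}

\title[Three-dimensional hypersurfaces of $\mathbb{R}^4$]
{A short proof of the intrinsic characterization of
$3$-dimensional hypersurfaces of $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{abstract}
Agaoka and Hashinaga proved that a $3$-dimensional Riemannian manifold with
non-degenerate curvature is locally a hypersurface of $\mathbb{R}^4$ exactly
when it satisfies an inequality of Weise and Thomas and six equalities of
Rivertz. Their proof rests on the symbolic method of classical invariant
theory. We give a short proof which uses only the adjugate of a $3\times3$
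matrix and the product rule. Rivertz's equalities say that a certain matrix,
which vanishes precisely when the Codazzi equation holds, is skew-symmetric.
The second Bianchi identity says that the same matrix is symmetric.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{isometric immersion} of a Riemannian manifold $(M,g)$ into a
Euclidean space is a smooth map $f$ with $\langle df,df\rangle=g$. In
codimension one, the local existence of $f$ amounts to the existence of a
symmetric $2$-tensor field $\alpha$ solving the equations of Gauss and Codazzi
(see \S 2). It is a classical problem to eliminate the unknown $\alpha$ and to
obtain conditions on the curvature alone.

Thomas \cite{T} showed that the Codazzi equation is a consequence of the Gauss
equation when $\alpha$ has rank at least four. In dimension three it is a
genuine additional condition. One can of course solve the Gauss equation and
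then impose the Codazzi equation on the solution. Criteria of this type appear
in \cite{T} and, for positive sectional curvature, in Li--Weinstein \cite{LW}
and Fodor \cite{F}. Agaoka and Hashinaga \cite{AH} showed that, generically,
two known polynomial obstructions already decide the question. The purpose of
this paper is to give a short proof of their theorem.

We recall the two obstructions. Let $\dim M=3$, and let $R_{ijkl}$ and
$S_{ijklm}$ be the components of the curvature $R$ and of $S=\nabla R$ in a
local frame, which need not be orthonormal. The first obstruction, due to Weise
\cite{W} and Thomas \cite{T}, is the sign of
$$
|\widetilde{R}|:=\begin{vmatrix}
R_{1212} & R_{1213} & R_{1223}\\
R_{1213} & R_{1313} & R_{1323}\\
R_{1223} & R_{1323} & R_{2323}
\end{vmatrix}.
$$
The second is due to Rivertz \cite{R}. With the abbreviations
\begin{equation}\label{Q}
\begin{aligned}
Q_{11}&=R_{1212}R_{1313}-R_{1213}{}^2, &\quad
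Q_{12}&=R_{1212}R_{1323}-R_{1213}R_{1223},\\
Q_{22}&=R_{1212}R_{2323}-R_{1223}{}^2, &
Q_{13}&=R_{1213}R_{1323}-R_{1223}R_{1313},\\
Q_{33}&=R_{1313}R_{2323}-R_{1323}{}^2, &
Q_{23}&=R_{1213}R_{2323}-R_{1223}R_{1323},
\end{aligned}
\end{equation}
it consists of the following six polynomials, numbered as in \cite{AH}:
{\small
\begin{align*}
r_1&=Q_{23}S_{12121}-Q_{13}S_{12122}-Q_{22}S_{12131}
     +Q_{12}S_{12132}+Q_{12}S_{12231}-Q_{11}S_{12232},\\
r_2&=Q_{33}S_{12121}-2Q_{13}S_{12123}-Q_{11}S_{12233}
     -Q_{22}S_{13131}+2Q_{12}S_{13132}-Q_{11}S_{13232},\\
r_3&=Q_{33}S_{12122}-2Q_{23}S_{12123}+Q_{22}S_{12133}
     -Q_{22}S_{13231}+2Q_{12}S_{23231}-Q_{11}S_{23232},\\
r_4&=Q_{33}S_{12131}-Q_{13}S_{12133}-Q_{23}S_{13131}
     +Q_{12}S_{13133}+Q_{13}S_{13231}-Q_{11}S_{13233},\\
r_5&=Q_{33}S_{12132}+Q_{33}S_{12231}-2Q_{23}S_{13132}
     +Q_{22}S_{13133}+2Q_{13}S_{23231}-Q_{11}S_{23233},\\
r_6&=Q_{33}S_{12232}-Q_{23}S_{12233}-Q_{23}S_{13232}
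     +Q_{22}S_{13233}+Q_{13}S_{23232}-Q_{12}S_{23233}.
\end{align*}
}

\begin{thm}[Agaoka--Hashinaga {\cite[Theorem 1.1]{AH}}]\label{Main}
Let $(M^3,g)$ be a connected, simply connected Riemannian manifold on which
$|\widetilde{R}|$ has no zeros. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $M$ admits an isometric immersion into $\mathbb{R}^4$.
\item[(b)] Each point of $M$ has a neighborhood which admits an isometric
embedding into $\mathbb{R}^4$.
\item[(c)] $|\widetilde{R}|>0$ and $r_1=\cdots=r_6=0$ on $M$.
\end{enumerate}
\end{thm}

\noindent
In \cite{AH} the theorem is stated for embeddings, under the standing
convention that $M$ denotes a neighborhood of a point. This is the equivalence
of (b) and (c). Globally, ``immersion'' in (a) cannot be replaced by
``embedding'' (Remark~\ref{Rem} (2)).

The idea of our proof is as follows. Arrange the curvature in a symmetric matrix
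$P$, so that the Gauss equation for $A=(\alpha_{ij})$ reads $P=\adj A$. Let $C$
be the curl of $A$, so that the Codazzi equation reads $C=0$. Differentiating
$AP=|A|I$, we find that Rivertz's equalities hold exactly when $CP$ is
skew-symmetric. The second Bianchi identity shows that $CP$ is always
symmetric. Since $P$ is invertible, Rivertz's equalities are equivalent to
$C=0$.

The only earlier proof known to us is that of \cite{AH}. It solves the
differentiated Gauss equation, a $6\times6$ linear system, explicitly for
$\nabla\alpha$, and compares the solution with $r_1,\dots,r_6$ by the symbolic
method. We need neither this solution nor the symbolic method, and we use no
result of \cite{AH}. Apart from the standard curvature identities, we quote
only the fundamental theorem of hypersurfaces. The ingredients that we share
with earlier work are specified in Remark~\ref{Rem} (1).

The paper is arranged as follows. In \S 2 we fix the notation and state the
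fundamental theorem and the necessary conditions of Weise, Thomas and Rivertz.
In \S 3 we put these conditions in matrix form and prove them. In \S 4 we prove
their sufficiency, and note that the same proof applies to ambient spaces of
constant curvature.

\section{Basic facts and known results on hypersurfaces}

All objects are smooth. For a local frame $X_1,X_2,X_3$ on $(M^3,g)$ and a
symmetric $2$-tensor field $\alpha$, we write
\begin{align*}
R_{ijkl}&=R(X_i,X_j,X_k,X_l)=-g(R(X_i,X_j)X_k,X_l), &
\alpha_{ij}&=\alpha(X_i,X_j),\\
S_{ijklm}&=(\nabla_{X_m}R)(X_i,X_j,X_k,X_l), &
\alpha_{ij;m}&=(\nabla_{X_m}\alpha)(X_i,X_j).
\end{align*}
The curvature satisfies $R_{ijkl}=-R_{jikl}=R_{klij}$, and $S$ has the same
symmetries in its first four indices. The second Bianchi identity is
$$
S_{ijklm}+S_{ijlmk}+S_{ijmkl}=0.
$$
The \textit{Gauss equation} and the \textit{Codazzi equation} for $\alpha$ are,
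respectively,
$$
R_{ijkl}=\alpha_{ik}\alpha_{jl}-\alpha_{il}\alpha_{jk},
\qquad \alpha_{kl;j}=\alpha_{jl;k}.
$$
They are tensor equations, and so do not depend on the frame. We use the
fundamental theorem of hypersurfaces in the following form (see
\cite[Chapter VII]{KN}, \cite[Chapter 1]{DT}).

\begin{thm}\label{FT}
The second fundamental form of an isometric immersion $M^3\to\mathbb{R}^4$,
taken with respect to a local unit normal field, satisfies the Gauss and
Codazzi equations. Conversely, if $M$ is connected and simply connected, then
every symmetric $2$-tensor field satisfying these equations is the second
fundamental form of an isometric immersion $M\to\mathbb{R}^4$, which is unique
up to an isometry of $\mathbb{R}^4$.
\end{thm}

The necessity of (c) in Theorem~\ref{Main} follows from the next theorem, in
which $|\widetilde{R}|$ is allowed to vanish. We prove it in \S 3.

\begin{thm}[Weise \cite{W}, Thomas \cite{T}, Rivertz \cite{R}]\label{Nec}
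If $(M^3,g)$ is isometrically immersed in $\mathbb{R}^4$, then
$|\widetilde{R}|\geq0$ and $r_1=\cdots=r_6=0$ in every frame.
\end{thm}

\section{Proof of Theorem~\ref{Nec}}

From now on $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$, while
$l,m,n$ run freely over $1,2,3$. For a $3\times3$ matrix $B$, we denote the
determinant, transpose and adjugate by $|B|$, ${}^tB$ and $\adj B$. Recall that
\begin{equation}\label{adj}
B\adj B=(\adj B)B=|B|I,\qquad |\adj B|=|B|^2,\qquad \adj(\adj B)=|B|B.
\end{equation}

\subsection{Solution of the Gauss equation}
We label rows and columns by the pairs $23$, $31$, $12$, and put
$$
P=(P_{ln}):=\begin{pmatrix}
R_{2323} & -R_{1323} & R_{1223}\\
-R_{1323} & R_{1313} & -R_{1213}\\
R_{1223} & -R_{1213} & R_{1212}
\end{pmatrix},
\qquad Q:=\adj P.
$$
Both matrices are symmetric, $|P|=|\widetilde{R}|$, and the entries of $Q$ are
the quantities \eqref{Q}. The Gauss equation says that the entries of $P$ are
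the cofactors of the symmetric matrix $A=(\alpha_{ln})$, that is,
$$
P=\adj A.
$$
By \eqref{adj}, each of its solutions satisfies
\begin{equation}\label{G}
AP=PA=|A|I,\qquad |\widetilde{R}|=|A|^2,\qquad Q=|A|A.
\end{equation}
The following lemma goes back to \cite{W} and \cite{T}.

\begin{lem}\label{Gauss}
If $|\widetilde{R}|>0$ on $M$, then some smooth symmetric $2$-tensor field on
$M$ satisfies the Gauss equation. At each point the solution is unique up to
sign.
\end{lem}

\begin{proof}
By \eqref{G}, the only candidates are $A=\pm Q/\sqrt{|P|}$. Both are solutions,
since $\adj A=(\adj Q)/|P|=P$. Exactly one of them has $|A|>0$, namely
$Q/\sqrt{|P|}$, and it is smooth. A change of frame multiplies $|A|$ by a
non-zero square, so these local solutions agree on overlaps.
\end{proof}

\subsection{Matrix form of Rivertz's polynomials}
Let $\nabla_mP=(P_{ln;m})$ be the symmetric matrix obtained from $P$ by
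replacing each component $R_{****}$ with $S_{****m}$. The second Bianchi
identity becomes
\begin{equation}\label{B}
P_{l1;1}+P_{l2;2}+P_{l3;3}=0\qquad(l=1,2,3).
\end{equation}
Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{R}^3$, and let $E_m$ be the
skew-symmetric matrix of the map $v\mapsto e_m\times v$. We define
\begin{equation}\label{T}
T:=\sum_m E_m\,Q\,\nabla_mP,\qquad\text{that is,}\qquad
T_{il}=\sum_n\,(Q_{kn}P_{nl;j}-Q_{jn}P_{nl;k}).
\end{equation}

\begin{prop}\label{Riv}
On every $3$-dimensional Riemannian manifold,
$$
T+{}^tT=\begin{pmatrix}
2r_6 & -r_5 & r_3\\
-r_5 & 2r_4 & -r_2\\
r_3 & -r_2 & 2r_1
\end{pmatrix}.
$$
Thus $r_1=\cdots=r_6=0$ if and only if $T$ is skew-symmetric.
\end{prop}

\begin{proof}
Writing out \eqref{T}, we have
\begin{align*}
T_{ii}&=Q_{ik}P_{ii;j}+Q_{jk}P_{ij;j}+Q_{kk}P_{ik;j}
       -Q_{ij}P_{ii;k}-Q_{jj}P_{ij;k}-Q_{jk}P_{ik;k},\\
T_{jk}+T_{kj}&=Q_{ii}P_{ik;k}-Q_{ii}P_{ij;j}+Q_{jj}P_{jj;i}-Q_{kk}P_{kk;i}\\
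&\qquad+Q_{ij}(P_{ij;i}-P_{jj;j}+P_{jk;k})+Q_{ik}(P_{kk;k}-P_{ik;i}-P_{jk;j}).
\end{align*}
By \eqref{B}, the two brackets are equal to $-2P_{jj;j}$ and $2P_{kk;k}$. On
the other hand, the six polynomials of \S 1, copied term by term in the present
notation, are
{\small
\begin{align*}
r_1&=Q_{23}P_{33;1}-Q_{13}P_{33;2}+Q_{22}P_{23;1}
     -Q_{12}P_{23;2}+Q_{12}P_{13;1}-Q_{11}P_{13;2},\\
r_2&=Q_{33}P_{33;1}-2Q_{13}P_{33;3}-Q_{11}P_{13;3}
     -Q_{22}P_{22;1}+2Q_{12}P_{22;2}+Q_{11}P_{12;2},\\
r_3&=Q_{33}P_{33;2}-2Q_{23}P_{33;3}-Q_{22}P_{23;3}
     +Q_{22}P_{12;1}+2Q_{12}P_{11;1}-Q_{11}P_{11;2},\\
r_4&=-Q_{33}P_{23;1}+Q_{13}P_{23;3}-Q_{23}P_{22;1}
     +Q_{12}P_{22;3}-Q_{13}P_{12;1}+Q_{11}P_{12;3},\\
r_5&=-Q_{33}P_{23;2}+Q_{33}P_{13;1}-2Q_{23}P_{22;2}
     +Q_{22}P_{22;3}+2Q_{13}P_{11;1}-Q_{11}P_{11;3},\\
r_6&=Q_{33}P_{13;2}-Q_{23}P_{13;3}+Q_{23}P_{12;2}
     -Q_{22}P_{12;3}+Q_{13}P_{11;2}-Q_{12}P_{11;3}.
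\end{align*}
}%
For $i=1,2,3$ in turn, we read off $T_{ii}=r_6,\,r_4,\,r_1$ and
$T_{jk}+T_{kj}=-r_2,\,r_3,\,-r_5$.
\end{proof}

\subsection{The product rule}
Let $\alpha$ be any symmetric $2$-tensor field satisfying the Gauss equation.
We put $\nabla_mA=(\alpha_{ln;m})$ and define its curl by
\begin{equation}\label{C}
C:=\sum_mE_m\nabla_mA,\qquad\text{that is,}\qquad
C_{il}=\alpha_{kl;j}-\alpha_{jl;k}.
\end{equation}
Then $\alpha$ satisfies the Codazzi equation if and only if $C=0$.

The matrices $A$, $P$, $Q$, $\nabla_mA$, $\nabla_mP$, and hence $T$ and $C$,
are built from components of tensors. Their values at a point $x$ therefore
depend on the frame only through the basis $X_1(x),X_2(x),X_3(x)$. So, in
proving Lemmas~\ref{Skew} and~\ref{Sym} at $x$, we may use the coordinate frame
of the chart $(t_1,t_2,t_3)\mapsto\exp_x(\sum t_mX_m(x))$. Its Christoffel
symbols vanish at $x$, so that $\nabla_mA=\partial_mA$ and
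$\nabla_mP=\partial_mP$ at $x$, where $\partial_m=\partial/\partial t_m$.

\begin{lem}\label{Skew}
If $\alpha$ satisfies the Gauss equation, then $T+|A|CP$ is skew-symmetric.
\end{lem}

\begin{proof}
Since $Q=|A|A$ and $AP=|A|I$ by \eqref{G}, we have
$$
T+|A|CP=|A|\sum_mE_m\bigl(A\,\partial_mP+(\partial_mA)P\bigr)
=|A|\sum_m(\partial_m|A|)\,E_m,
$$
and each $E_m$ is skew-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Nec}]
Let $\alpha$ be the second fundamental form with respect to a local unit normal
field. Then $|\widetilde{R}|=|A|^2\geq0$ by \eqref{G}. Since $C=0$,
Lemma~\ref{Skew} shows that $T$ is skew-symmetric, and Proposition~\ref{Riv}
gives $r_1=\cdots=r_6=0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{A consequence of the second Bianchi identity}
We keep the notation of \S 3.3. For the converse we need one more lemma.

\begin{lem}\label{Sym}
If $\alpha$ satisfies the Gauss equation, then $|A|CP$ is symmetric.
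\end{lem}

\begin{proof}
Let $a_i$ and $c_i$ be the $i$-th rows of $A$ and $C$. By \eqref{C} we have
$c_i=\partial_ja_k-\partial_ka_j$, and the $i$-th row of $P=\adj A$ is
$a_j\times a_k$. Hence \eqref{B} gives
$$
0=\sum\partial_i(a_j\times a_k)
=\sum\,(\partial_ja_k-\partial_ka_j)\times a_i
=\sum c_i\times a_i,
$$
where the sums run over the three cyclic permutations $(i,j,k)$. Since $A$ is
symmetric, the components of the last vector are
$$
(AC)_{32}-(AC)_{23},\qquad (AC)_{13}-(AC)_{31},\qquad (AC)_{21}-(AC)_{12}.
$$
Thus $AC$ is symmetric, and so is $P(AC)P=|A|CP$.
\end{proof}

\subsection{The Codazzi equation}
We now combine Lemmas~\ref{Skew} and~\ref{Sym}.

\begin{proof}[Proof of Theorem~\ref{Main}]
An immersion is an embedding near each point, so (a) implies (b). Since
$|\widetilde{R}|\neq0$, Theorem~\ref{Nec} shows that (b) implies (c).

Assume (c), and let $\alpha$ be the solution of the Gauss equation given by
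Lemma~\ref{Gauss}. By Proposition~\ref{Riv}, $T$ is skew-symmetric. Hence
$|A|CP$ is skew-symmetric by Lemma~\ref{Skew}. It is also symmetric by
Lemma~\ref{Sym}, so it vanishes. As $|A|^2=|P|>0$, we obtain $C=0$. Thus
$\alpha$ satisfies the Codazzi equation, and Theorem~\ref{FT} gives (a).
\end{proof}

The proof shows that it is enough to check (c) in one basis of each tangent
space, and that (c) then holds in every basis.

\begin{rem}\label{Rem}
(1) Lemmas~\ref{Skew} and~\ref{Sym} together give the identity
$$
T+{}^tT=-2|A|CP.
$$
For $|A|\neq0$ this is a matrix form of Propositions 4.9 and 4.11 of \cite{AH}
taken together. Likewise, the quadratic form of $T$ is the one into which
Rivertz's polynomials are collected, by means of symbols, in Proposition 3.3 of
\cite{AH}. Our contribution is the expression \eqref{T} and the resulting
derivation of the identity from the product rule. The idea of applying the
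second Bianchi identity to a solution of the Gauss equation is that of Thomas
\cite{T}. The calculation in Lemma~\ref{Sym} is the classical one behind the
Piola identity, according to which the cofactor matrix of a gradient is
divergence free (see \cite{KS} for this identity).

(2) Let $M$ be the universal cover of the complement of a great circle in the
unit sphere $S^3\subset\mathbb{R}^4$. It has constant curvature $1$, so (c)
holds. The covering map $\pi:M\to S^3\subset\mathbb{R}^4$ is an isometric
immersion, and it is not injective, because that complement has fundamental
group $\mathbb{Z}$. By the uniqueness statements in Lemma~\ref{Gauss} and
Theorem~\ref{FT}, every isometric immersion $M\to\mathbb{R}^4$ is $\pi$
followed by an isometry of $\mathbb{R}^4$. Hence this simply connected manifold
has no global isometric embedding into $\mathbb{R}^4$.
\end{rem}

Finally, we recover the extension to spaces of constant curvature given in
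\cite[Corollary 4.14]{AH}. Let $N^4(\kappa)$ be the complete simply connected
$4$-manifold of constant curvature $\kappa$. Define $|\overline{R}|$ and
$\overline{r}_1,\dots,\overline{r}_6$ by the formulas of \S 1, with $R$
replaced by
$$
\overline{R}(X,Y,Z,W)=R(X,Y,Z,W)
-\kappa\{g(X,Z)g(Y,W)-g(X,W)g(Y,Z)\}.
$$

\begin{cor}
Let $(M^3,g)$ be connected and simply connected. If $M$ admits an isometric
immersion into $N^4(\kappa)$, then $|\overline{R}|\geq0$ and
$\overline{r}_1=\cdots=\overline{r}_6=0$. Conversely, if $|\overline{R}|>0$ and
$\overline{r}_1=\cdots=\overline{r}_6=0$, then such an immersion exists.
\end{cor}

\begin{proof}
Theorem~\ref{FT} holds for $N^4(\kappa)$, with $\overline{R}$ in place of $R$
in the Gauss equation \cite[Chapter 1]{DT}. Our other arguments use only the
symmetries of $R$ and the second Bianchi identity. The tensor $\overline{R}$
has the same symmetries, and $\nabla\overline{R}=S$. So they apply without
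change.
\end{proof}

\end{document}
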